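\documentclass[11pt]{amsproc}
\usepackage{amssymb,a4}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PL}{\mathbb P^1}
\newcommand{\PP}{\mathbb{CP}^2}
\newcommand{\hol}{\mathcal O}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{main}[1]{\par\medskip\noindent{\bfseries #1}\slshape}{\par\medskip}

\begin{document}

\title[Algebraic dimension of twistor spaces]{On the algebraic dimension of twistor spaces without real base curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
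We consider twistor spaces over $n\PP$ on which no real irreducible curve lies in all pluri--anticanonical divisors. We prove that such a space can have algebraic dimension two only if $n\le 24$. So, for $n\ge 25$, it is Moishezon as soon as it carries two algebraically independent meromorphic functions. For algebraic dimension two we also show that the ring of sections of the powers of $K^{-1/2}$ is Gorenstein. If $n\ge5$ and $|-K|$ is not empty, it is the coordinate ring of an explicit weighted hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

The twistor space of a self--dual four--manifold $M$ is a complex threefold $Z$, fibred over $M$ by rational curves with normal bundle $\hol(1)\oplus\hol(1)$, the twistor lines \cite{AHS}. It has an anti--holomorphic involution $\sigma$ without fixed points which preserves every twistor line. We write $\bar D=\sigma(D)$ and call $\sigma$--invariant objects real. In this paper $Z$ is compact, simply connected and of positive type, and $M$ is homeomorphic to $n\PP$ with $n\ge1$. The algebraic dimension $a(Z)$, if positive, equals the Iitaka dimension of the fundamental line bundle $F=K_Z^{-1/2}$ \cite{Po}.

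For $n\le3$ all these spaces are Moishezon. The case $n=4$ was settled by Kreu{\ss}ler \cite{Kr1}: $a(Z)=3$ exactly when $F$ is not nef, and $a(Z)=2$ exactly when $F$ is nef and $h^1(F^j)\neq0$ for some $j\ge1$. The value two does occur \cite{CK}.

For $n\ge5$ much less is known about the border between $a(Z)=2$ and $a(Z)=3$. Examples of algebraic dimension two for every $n\geq 5$ were stated in \cite{Fu}, but Honda and Kreu{\ss}ler showed that these cannot exist. Building on \cite{Kr2}, they proved that $a(Z)=2$ and $n\ge5$ force $h^0(F)\le1$ \cite{HK}, and they left the following open.

\begin{main}{Problem:}
For which $n$ is there a twistor space over $n\PP$ with $a(Z)=2$?
\end{main}

The papers just quoted work with a pencil in $|F|$, which is not available in the remaining cases. We do not assume that $|F|$ has any member. We keep instead a distinction like the one in \cite[Theorem 6.1]{Kr1}, between real curves and conjugate pairs of curves. A {\em real base curve} is an irreducible curve $C=\bar C$ which lies in every member of $|F^j|$ for all $j\ge1$. Our main results are the following.

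\begin{main}{Theorem \ref{bound}.}
If $Z$ has no real base curve and $a(Z)=2$, then $n\le24$.
\end{main}

\begin{main}{Theorem \ref{crit}.}
Let $n\ge25$ and let $Z$ have no real base curve. Then $Z$ is Moishezon if and only if some system $|F^j|$ has an image of dimension at least two.
\end{main}

\begin{main}{Theorem \ref{ring}.}
Let $n\ge5$, $a(Z)=2$, and let $Z$ have no real base curve. Then $R=\bigoplus_jH^0(Z,F^j)$ is Gorenstein and $|-2K_Z|\ne\emptyset$. If $|-K_Z|\ne\emptyset$, then $R$ has generators $w,z,x,y$ of weights $2,e,N,N$, with the single relation
\[xy=P(z,w)\qquad\text{or}\qquad x^2+yG(z,w)+P(z,w)=0.\]
\end{main}

We do not claim that $24$ is optimal, and we have not been able to remove the hypothesis on real base curves. Without it we still prove that $R$ is finitely generated and that divisors generate a subgroup of corank at most ten in $\Pic Z$ (Theorem \ref{uncond}).

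Section \ref{prelim} lists the known results that we use. In Section \ref{structure} we study the algebraic reduction of any $Z$ with $a(Z)=2$ and bound $n$ by three of its invariants. In Section \ref{parity} the real structure is used to find the parity of every $h^0(F^j)$. Sections \ref{eff} and \ref{noneff} bound the three invariants, according to whether $-K_Z$ is effective or not. Section \ref{concl} assembles the theorems.

Some of the tools are familiar from other contexts. Bounding a Mordell--Weil rank by restriction to a moving curve is used for Calabi--Yau threefolds in \cite{LW}. Divisibility of Euler characteristics in the absence of rational points is the subject of \cite{ELW}. The weighted count of blow--ups in Section \ref{noneff} is in the spirit of \cite{Al}.

\section{Preliminaries}\label{prelim}

\subsubsection*{Line bundles on $Z$}
For the following see \cite{Hi}, \cite{Po} and \cite[Section 2]{Kr1}. We have $H^3(Z,\Z)=0$ and $H^i(\hol_Z)=0$ for $i>0$. There are no holomorphic forms of positive degree, and the Euler number is $2n+4$. The group $\Pic Z=H^2(Z,\Z)$ is free of rank $n+1$, and $F$ is primitive in it. If $\mathcal L$ has degree $d$ on twistor lines, then $\mathcal L\otimes\sigma^*\bar{\mathcal L}=F^d$. So the real classes are the powers of $F$. Non--zero effective divisors have positive degree. Riemann--Roch gives
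\begin{equation}\label{RR}
\chi(F^j)=j+1+2(4-n)\binom{j+2}{3}.
\end{equation}

Put $R_j=H^0(Z,F^j)$ and $h(j)=\dim R_j$. Elements of $R_j$ have {\em weight} $j$. The involution $\sigma$ induces a real structure on $R$. A real homogeneous element is called a {\em prime} if its divisor is irreducible, or is $D+\bar D$ with $D\ne\bar D$ irreducible. Every real effective divisor is the divisor of a product of primes.

\begin{thm}[{\cite[Proposition 1.2]{HK}}]\label{HK}
If $n\ge5$ and $a(Z)=2$, then $h(1)\le1$.
\end{thm}

\subsubsection*{Elliptic fibrations}
We use the Kawamata--Viehweg vanishing theorem, also in its relative form for projective morphisms of complex spaces \cite{KM}, \cite{Fj}. We also need the analytic version of a theorem of Koll\'ar.

\begin{thm}[{\cite[\S3]{Na}}]\label{Nak}
Let $f:X\to S$ be a locally projective elliptic fibration between complex manifolds, smooth outside a normal crossing divisor. Let $L$ be the line bundle of the minimal Weierstrass model of its Jacobian, whose coefficients are sections of $L^4$ and $L^6$. Then
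\[f_*\omega_X=\omega_S\otimes L,\qquad R^1f_*\omega_X=\omega_S,\qquad R^if_*\omega_X=0\quad(i\ge2).\]
If $S$ is projective and the local monodromies are unipotent, then $L$ is nef.
\end{thm}

An elliptic surface over $\PL$ with a section and at least one singular fibre has Mordell--Weil rank at most $c-4$. Here $c$ counts multiplicative fibres once and additive fibres twice \cite{Sh}. For a rational elliptic surface the rank is at most $8$.

\subsubsection*{Graded rings}
\begin{thm}[\cite{Wa}]\label{Wat}
Let $D$ be an ample $\Q$--divisor on a normal projective surface $Y$. Let $q_\Xi$ be the denominator of its coefficient along a curve $\Xi$, and put $D'=\sum(1-1/q_\Xi)\Xi$. Then $S=\bigoplus_iH^0(\lfloor iD\rfloor)$ is normal and finitely generated, and $\rk\Cl S=\rk\Cl Y-1$. Its canonical module is $\bigoplus_iH^0(\lfloor K_Y+D'+iD\rfloor)$. It is Cohen--Macaulay if $H^1(\lfloor iD\rfloor)=0$ for all $i\in\Z$.
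\end{thm}

A graded Gorenstein ring $S$ has $a$--invariant $a$ if its canonical module is $S(a)$. Dividing by a non--zerodivisor of weight $j$ adds $j$ to $a$. If $\dim S=2$, then $H^0(\Proj S,\hol(j))=S_j$, and $H^1(\Proj S,\hol(j))$ is dual to $S_{a-j}$.

\section{The structure of the algebraic reduction}\label{structure}

From now on $a(Z)=2$. In this section real base curves are allowed.

Let $\tilde Y$ be a smooth projective surface with real structure which has the same function field as $Z$. By Hironaka's flattening theorem we may assume that the graph of $Z\dashrightarrow\tilde Y$ has one--dimensional fibres over $\tilde Y$. The graph is then locally projective over $\tilde Y$, and no divisor of $Z$ is mapped to a point. A real resolution of the graph gives
\[Z\xleftarrow{\ \beta\ }\tilde Z\xrightarrow{\ f\ }\tilde Y,\]
with $\beta$ projective and $f$ locally projective. The general fibre of $f$ is an elliptic curve \cite[\S12]{Ue}. We blow up $\tilde Y$ and $\tilde Z$ further, in a real way, whenever we need normal crossings or a pencil without base points. Since $Z$ has no holomorphic forms, $q(\tilde Y)=p_g(\tilde Y)=0$.

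Every line bundle on $\tilde Z$ has degree zero on the general fibre. Otherwise a power of it, twisted by an ample bundle from $\tilde Y$, would make $Z$ Moishezon. So every irreducible divisor of $Z$ lies over a curve of $\tilde Y$. We call a curve of $\tilde Y$ {\em hidden} if no divisor of $Z$ lies over it. There are finitely many hidden curves.

The sheaf $f_*\omega_{\tilde Z}$ is not zero, so $F^2$ has a meromorphic section. Let $\tau\in\{1,2\}$ be minimal such that $F^\tau$ has one. Then $R_j=0$ unless $\tau\mid j$.

\begin{lemma}\label{base}
The hidden curves can be contracted to give a normal projective surface $Y$. Over a curve $\Xi\subset Y$ lies either one irreducible divisor of $Z$, or, only if $\Xi$ is real, a conjugate pair. Let $\nu_\Xi$ be their multiplicity in $f^*\Xi$. There is an ample real $\Q$--divisor $A$ on $Y$ such that:
\begin{enumerate}
\item $R_j=H^0(Y,\lfloor jA\rfloor)$ if $\tau\mid j$;
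\item $\tau A$ has denominator $\nu_\Xi$ along $\Xi$;
\item every real divisor on $Y$ is $\Q$--linearly equivalent to a multiple of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general twistor line misses the image of the exceptional set of $\beta$, so its image $H\subset\tilde Y$ misses the hidden curves. The deformations of the line through one of its points fill an open set, so $H^2>0$. By the Hodge index theorem the hidden curves are negative definite and can be contracted. Every other curve meets $H$ positively, so $H$ is ample on $Y$.

Suppose that distinct primes $\pi,\pi'$ of weights $j,j'$ have components over the same curve. Then $\pi^{j'}/\pi'^{j}$ has both a zero and a pole over it, although this function comes from $Y$. This proves the second assertion.

Choose a real meromorphic section of $F^\tau$, and let $c_\Xi$ be its order along the divisors over $\Xi$. Put $A=\tau^{-1}\sum(c_\Xi/\nu_\Xi)\Xi$. Then (i) holds. The prime over $\Xi$, of weight $j$, shows that $jA$ is linearly equivalent to $\Xi/\nu_\Xi$ or to $(\Xi+\bar\Xi)/\nu_\Xi$. This gives (ii) and (iii). As $H$ is real, $A$ is ample.
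\end{proof}

Put $B=\sum(1-1/\nu_\Xi)\Xi$. The vector fields on $Z$ which are tangent to the fibres of $f$ form a saturated subsheaf $V\subset T_Z$ of rank one. It is a real line bundle, so $V=F^{-e}$ for some integer $e$.

A non--zero tangent vector $\xi$ of a smooth fibre extends to an invariant vector field on that fibre. Its flow has a period lattice, with Eisenstein series $g_2(\xi)$ and $g_3(\xi)$. This defines sections $g_2$ of $V^{-4}$ and $g_3$ of $V^{-6}$ on a Zariski open subset of $Z$.

\begin{lemma}\label{weier}
We have $g_2\in R_{4e}$, $g_3\in R_{6e}$ and $0\ne\Delta:=g_2^3-27g_3^2\in R_{12e}$. Moreover $e\ge1$, $\tau\mid e$ and
\begin{equation}\label{can}
K_Y+B\sim-(2+e)A.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ generate $V$ near a point where $V$ is a subbundle. The nearby integral curves of $\xi$ are injective on a time disc of fixed radius $\varepsilon$. By Koebe's quarter theorem, all non--zero periods of the nearby lattices have modulus at least $\varepsilon/2$. So $g_2(\xi)$ and $g_3(\xi)$ are bounded. By the theorems of Riemann and Hartogs, $g_2$ and $g_3$ extend to $Z$. As $\Delta\ne0$, we get $e\ge0$.

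If $e=0$, then $V$ is generated by a global vector field with constant period lattice, so an elliptic curve acts on $Z$. The Euler number is not zero, so there is a fixed point. A compact connected complex group acts trivially on all jets at a fixed point, and hence acts trivially. Thus $e\ge1$.

The pull--back of a rational two--form $\omega$ on $Y$ is a meromorphic section of the saturated subsheaf $K_Z\otimes V=F^{-2-e}$ of $\Omega^2_Z$. Hence $\tau\mid e$. Its order along a divisor over $\Xi$ is $\nu_\Xi\operatorname{ord}_\Xi\omega+\nu_\Xi-1$, which gives \eqref{can}.
\end{proof}

We call a curve of $Y$ {\em split} if two divisors of $Z$ lie over it.

\begin{lemma}\label{split}
If $\pi$ is the prime over a split curve, then $\pi^2$ divides $\Delta$. So the weights of these primes add up to at most $6e$.
\end{lemma}

\begin{proof}
Restrict $f$ to a disc which is transversal to the split curve $\Xi$ at a general point. Make the base change of order $\nu_\Xi$, and call the new coordinate $s$. The two divisors give two distinct fibre components of multiplicity one. Since $eA$ has become integral, there is a fibrewise invariant vector field $\xi$ which generates $V$ along both of them.

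Suppose that $\Delta(\xi)$ vanishes to order at most one at $s=0$. Then the Weierstrass model given by $g_2(\xi),g_3(\xi)$ is a smooth surface with irreducible central fibre. At smooth points of this fibre $\xi$ does not vanish. Every other component of multiplicity one arises by blowing up such points repeatedly, so $\xi$ has a pole along it. This is a contradiction.
\end{proof}

Let $k$ be the number of split curves and $\rho=\rk\Cl Y$. Let $r$ be the rank of $\Pic Z$ modulo the classes of divisors. The classes of divisors have rank at most $\rho+k$, so
\begin{equation}\label{count}
n\le r+k+\rho-1.
\end{equation}

A line bundle on $Z$ defines a section of the Jacobian fibration $J$. This section is rational because $f$ is locally projective. If it is zero, the bundle has a non--zero direct image on $\tilde Y$ and is the class of a divisor. Hence $r$ is at most the Mordell--Weil rank of $J$ over $\C(Y)$.

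\begin{lemma}\label{pencil}
Let $\lambda:\tilde Y\to\PL$ be given by a real rational function. Assume that its general fibre $\Gamma$ is connected of genus $g\le1$. Put $W=f^{-1}(\Gamma)$ and $\chi=\chi(\hol_W)$. Then $r\le5\chi+g-1$ if $\chi\ge1$, and $r\le8+2g$ if $\chi=0$.
\end{lemma}

\begin{proof}
Let $\chi\ge1$. Take $\Gamma$ real and very general, and let $W_0$ be the relatively minimal model of $W$. It is a K\"ahler surface with $h^{1,1}=10\chi+2g$ and $\Pic^0W_0=\Pic^0\Gamma$. The involution $\sigma$ acts on $W_0$ without fixed points and interchanges $H^{p,q}$ with $H^{q,p}$. By the Lefschetz formula its trace on $H^{1,1}$ is $-2$. So the invariant part of $H^{1,1}$ has dimension $5\chi+g-1$.

Choose a lattice of rank $r$ of line bundles of degree zero on $Z$ which contains no non--zero class of a divisor. The Chern classes of these bundles are $\sigma$--invariant. Each non--trivial one is non--trivial on the general fibre of $W_0\to\Gamma$, so its direct image on $W_0$ is not in $\Pic^0W_0$. Hence the lattice injects into the invariant part.

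Let $\chi=0$. Then $J$ has good reduction everywhere on the geometric generic fibre $\Gamma$. Suppose first that $J$ is not constant on $\Gamma$. Then $g=1$, and a section is a map $s$ from an \'etale cover of $\Gamma$ to an elliptic curve with $s(x+t)=\zeta s(x)$, where $\zeta\ne1$ is an automorphism. Such a map is a constant fixed by $\zeta$, so $r=0$.

Otherwise $J$ is the pull--back of an elliptic surface $T\to\PL$, and $r$ exceeds the Mordell--Weil rank of $T$ by at most $2g$. Let $L_T$ be the bundle of the minimal Weierstrass model of $T$. Then $L^{-1}=\lambda^*L_T^{-1}(D)$, where $D$ is effective and vertical, with coefficients smaller than the fibre multiplicities. So $\lambda_*L^{-1}=L_T^{-1}$. Theorem \ref{Nak} and the Leray spectral sequence embed $H^i(\omega_{\tilde Y}\otimes L)$ into $H^i(\omega_{\tilde Z})=0$ for $i=1,2$. By duality $H^0(L_T^{-1})=H^1(L_T^{-1})=0$. So $\deg L_T=1$, the surface $T$ is rational, and its rank is at most $8$.
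\end{proof}

Let $m$ be the smallest weight with $h(m)\ge2$.

\begin{prop}\label{minimal}
Two independent real elements of $R_m$ define a pencil with irreducible general member. For this pencil
\[g\le h(m-2-e)\le1,\qquad \chi+g\le1+h(m-2)\le2.\]
In particular $r\le10$, and $r\le9$ if $g=0$.
\end{prop}

\begin{proof}
A fixed part would be real, and removing it would lower the weight. If the pencil were composed with another one, the members of the latter would have a class proportional to $F$ and a smaller weight. So the general member is irreducible.

We have $H^1(\omega_{\tilde Y})=H^1(\omega_{\tilde Z})=0$. By adjunction and \eqref{can}, this gives $g\le h^0(K_{\tilde Y}+\Gamma)\le h(m-2-e)$ and $p_g(W)\le h^0(K_{\tilde Z}+W)\le h(m-2)$. Finally $h^1(\hol_W)\ge g$, and Lemma \ref{pencil} applies.
\end{proof}

\section{The anticanonical ring}\label{parity}

In this section and the next two, $Z$ has no real base curve.

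We also write $A$ for the pull--back of $A$ to $\tilde Y$. By construction $\beta^*F=f^*A+E$, with a real $\beta$--exceptional $\Q$--divisor $E$. For sufficiently divisible $j$ the system $|jA|$ is free, so $jE$ is the fixed part of $\beta^*|F^j|$. Hence $E\ge0$, and $\beta(\operatorname{Supp}E)$ contains no real irreducible curve. For $j\ge0$ with $\tau\mid j$ we consider the multiplier ideal
\[\J_j=\beta_*\hol\bigl(K_{\tilde Z/Z}-\lfloor(j+2)E\rfloor\bigr).\]

\begin{lemma}\label{even}
$\chi(F^j\otimes\J_j)\equiv j+1\pmod 2$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal G=F^j\otimes\hol/\J_j$ is real. Its support is $C\cup\bar C$ with $C\cap\bar C$ finite. Let $\mathcal G'$ be the quotient of $\mathcal G$ by the sections supported on $\bar C$, and let $\mathcal G''$ be the conjugate quotient. The kernel and cokernel of $\mathcal G\to\mathcal G'\oplus\mathcal G''$ are real and have finite support. Their lengths are even, since $Z$ has no real points. As $\chi(\mathcal G')=\chi(\mathcal G'')$, the number $\chi(\mathcal G)$ is even. Now use \eqref{RR}.
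\end{proof}

\begin{lemma}\label{van}
Put $Q=(j+2)A$. Then $H^i(F^j\otimes\J_j)=0$ for $i\ge2$, and
\[H^1(F^j\otimes\J_j)=H^0(\tilde Y,K_{\tilde Y}+\lceil Q\rceil).\]
\end{lemma}

\begin{proof}
Relative vanishing for $\beta$ gives $H^i(F^j\otimes\J_j)=H^i(\tilde Z,K_{\tilde Z}+\lceil f^*Q\rceil)$. Take a Kawamata cover $Y'\to\tilde Y$ with Galois group $\mathfrak G$, on which $Q$ becomes an integral divisor $Q'$ and the local monodromies become unipotent. Let $f':Z'\to Y'$ be an equivariant projective resolution of the base change.

The invariant part of the direct image of $\omega_{Z'}(f'^*Q')$ on $\tilde Z$ is $\omega_{\tilde Z}(\lceil f^*Q\rceil)$, and the higher direct images vanish. So our groups are $H^i(\omega_{Z'}(f'^*Q'))^{\mathfrak G}$. The divisor $Q'$ is nef and big. By Theorem \ref{Nak} and vanishing on $Y'$, the sheaves $R^if'_*\omega_{Z'}\otimes\hol(Q')$ have no higher cohomology. So the groups vanish for $i\ge2$. For $i=1$ we obtain $H^0(\omega_{Y'}(Q'))^{\mathfrak G}=H^0(K_{\tilde Y}+\lceil Q\rceil)$.
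\end{proof}

\begin{prop}\label{gor}
The pair $(Y,B)$ is Kawamata log terminal (klt), and $R$ is Gorenstein with $a$--invariant $-2-e$. Moreover
\begin{equation}\label{series}
\sum_jh(j)t^j\equiv\frac1{(1-t^2)(1-t^e)}\pmod2.
\end{equation}
\end{prop}

\begin{proof}
For $\tau\mid j$, Lemma \ref{base}(ii) and \eqref{can} give on $Y$
\begin{equation}\label{round}
K_Y+\lceil(j+2)A\rceil=\lfloor K_Y+B+(j+2)A\rfloor\sim\lfloor(j-e)A\rfloor.
\end{equation}
So $H^1(F^j\otimes\J_j)$ is a subspace of $R_{j-e}$. For $j=0$ it vanishes, because $e\ge1$. By Lemmas \ref{even} and \ref{van}, $h^0(\J_0)$ is odd, so $\J_0=\hol_Z$. This means that all coefficients of $2E-K_{\tilde Z/Z}$ are less than one.

We deduce that $(Y,B)$ is klt. On a small open set $U\subset Y$, choose multivalued generators $\omega$ of $K_Y+B$ and $\xi$ of $-eA$. We view $\xi$ as a fibrewise invariant vector field. The three--form $\Omega$ with $\xi\lrcorner\,\Omega=f^*\omega$ corresponds to a generator of $-2A$. So its divisor on $f^{-1}(U)$ is $K_{\tilde Z/Z}-2E$, and $|\Omega|^2$ has finite integral after shrinking $U$. The functions $|g_2(\xi)|$ and $|g_3(\xi)|$ are bounded on $U$ by Lemma \ref{weier}. So the shortest periods, and hence the areas of the fibres, are bounded below. Integrating along the fibres shows that $|\omega|^2$ is integrable. This is the klt condition.

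By the klt property, every section of \eqref{round} extends to a section of $K_{\tilde Y}+\lceil Q\rceil$. So $H^1(F^j\otimes\J_j)=R_{j-e}$. Every section of $F^j$ vanishes along $\lceil jE\rceil\ge\lfloor(j+2)E\rfloor-K_{\tilde Z/Z}$, so $H^0(F^j\otimes\J_j)=R_j$. Therefore
\[h(j)-h(j-e)\equiv j+1\pmod 2.\]
If $\tau\nmid j$, this holds trivially. It is equivalent to \eqref{series}.

Finally, \eqref{round} and vanishing for klt pairs give $H^1(Y,\lfloor iA\rfloor)=0$ for $i>-2-e$ with $\tau\mid i$. Serre duality exchanges $i$ and $-2-e-i$, so the same holds for all multiples $i$ of $\tau$. Now apply Theorem \ref{Wat} to $\tau A$.
\end{proof}

\section{The effective case}\label{eff}

In this section $n\ge5$ and $h(2)>0$.

\begin{prop}\label{hyp}
The ring $R$ has generators $w,z,x,y$ of weights $2,e,N,N$, where $w$ is a prime, $z$ is real, $N\ge2$ and $2N\ge e$. The only relation is
\[\mathrm{(I)}\quad xy=P(z,w)\qquad\text{or}\qquad\mathrm{(II)}\quad x^2+yG(z,w)+P(z,w)=0.\]
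\end{prop}

\begin{proof}
We use \eqref{series} and Theorem \ref{HK}. If $e\ge2$, then $h(1)=0$. If $e=1$, then $h(1)=1$ and $h(2)\ge2$. In both cases there is a prime $w\in R_2$. The ring $R'=R/(w)$ is reduced and Gorenstein with $a$--invariant $-e$, and $\dim R'_j$ is odd exactly if $e\mid j$. The curve $C=\Proj R'$ has $H^1(\hol_C)=0$. So $C$ is either $\PL$ or two conjugate copies of $\PL$ meeting in a node.

Choose a real $z\in R_e$ which is not divisible by $w$. Then $T=R/(w,z)$ is Gorenstein of dimension one with $a$--invariant $0$, and $\dim T_j$ is even for all $j>0$. Let $\mathcal K$ be obtained from $T$ by inverting a homogeneous non--zerodivisor of positive weight. By local duality $\mathcal K/T$ is the graded dual of $T$. Hence $\dim\mathcal K_0=2$, and for $j>0$ we have $\mathcal K_j=T_j$ and a perfect pairing
\begin{equation}\label{pair}
\mathcal K_j\times\mathcal K_{-j}\to\mathcal K_0/\C.
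\end{equation}

{\bfseries Claim:} We can choose $z$ such that either $\Proj T$ has two points, or $\Proj R/(u)\cong\PL$ for some homogeneous $u\in(w,z)$ with $R/(u)$ a domain.

If $C$ is irreducible, take $u=w$. Let $C$ be reducible. For $j\geq 0$, a non--zero sheaf $\hol_C(j)$ is either invertible or the direct sum of conjugate line bundles on the two components. Its number of sections is odd in the first case and even in the second. So it is invertible exactly if $e\mid j$. If $\dim R'_e\ge3$, a general real $z$ has zeros on both components away from the node, and we are done.

So let $\dim R'_e=1$. Then $z$ is not a product $z_1z_2$ of elements of positive weight. Otherwise we could replace $z_1$ by zero on one component and obtain a second element of $R'_e$. If $h(e)\ge2$, it follows that $|F^e|$ has no fixed part and is not composed with a pencil of lower weight. A general $u=z$ then has an irreducible divisor, and $R/(u)$ has negative $a$--invariant.

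If $h(e)=1$, then $e$ is odd, $h(e-2)=0$, and $z$ is a prime. Let $u$ be a general member of the pencil spanned by $z^2$ and $w^e$. Suppose this pencil is composed with one of lower weight. A member of the latter is supported on $\dv z$ and has a real class. It is a multiple of $\dv z$, since $e$ is odd and so conjugate components of $\dv z$ are not linearly equivalent. This contradicts $h(e)=1$. So $\Proj R/(u)$ is integral of arithmetic genus $h(e-2)=0$. The claim is proved.

Suppose that $\mathcal K_0=\C\times\C$. By \eqref{pair}, the non--zero homogeneous elements of each factor of $\mathcal K$ are units of that factor. So $\mathcal K=\C[x^{\pm1}]\times\C[y^{\pm1}]$ and $T=\C[x,y]/(xy)$. By parity, $x$ and $y$ have the same weight $N$.

Suppose that $\mathcal K_0=\C[\varepsilon]/(\varepsilon^2)$. By the claim, each $\mathcal K_j$ is a quotient of a torsion--free sheaf of rank at most one on $\PL$. So it is a cyclic $\mathcal K_0$--module. Let $N>0$ be minimal with $\mathcal K_N\ne0$. Its dimension is even, so there is $y\in\mathcal K_N$ with $\varepsilon y\ne0$. By \eqref{pair}, $y$ is a unit. Hence $T=\C[x,y]/(x^2)$ with $x=\varepsilon y$.

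Lifting $x,y$ to $R$ and completing squares gives (I) or (II). We have $N\ge2$ because $h(1)\le1$. Suppose that $2N<e$, so that $z$ does not occur in the relation. In case (I) we get $xy=cw^N$ with $c\neq 0$. Then $\frac1N\dv x$ and $\frac1N\dv y$ are distinct members of $|F|$, contradicting Theorem \ref{HK}. In case (II), normality of $R$ forces $N=2$ and a non--degenerate quadratic form in $x,y,w$. After a change of coordinates we get the same contradiction.
\end{proof}

One case needs a topological argument.

\begin{lemma}\label{topo}
In case {\rm(I)} assume that $g_2,g_3\in\C[z,w]$. Then $P$ has at most two distinct irreducible factors which do not divide $zw\Delta$.
\end{lemma}

\begin{proof}
Let $t$ be the number of such factors. They define $t$ points of $\PL=\Proj\C[z,w]$. Choose a simply connected domain $\mathbb D\subset\PL$ which contains them and avoids the zeros of $zw\Delta$. Its preimage $U\subset Y$ has the form $\{x'y'=p(\lambda),\ \lambda\in\mathbb D\}$, where $p$ has $t$ distinct zeros. (If $e$ is even and $N$ is odd, $x',y'$ come from $x^2,y^2$.) The curves which meet $U$ have $\nu_\Xi=1$, because $w$, $z$ and one of $x,y$ do not vanish on them. The Weierstrass family $J$ over $U$, with coefficients $g_2/z^4$ and $g_3/z^6$, is smooth and pulled back from $\mathbb D$.

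Let $Z'\subset Z$ be the open set on which $Z\dashrightarrow Y$ is a holomorphic submersion into the smooth part of $U$. Its image $U'$ has finite complement in $U$. A local section gives, over its domain, a bimeromorphic map from $Z'$ to $J$. This map is holomorphic, since the fibres of $J$ contain no rational curves. It sends a generator of $V$ to a nowhere vanishing vector field, so it is an open embedding. Two such maps differ by a translation. They glue to an embedding of $Z'$ into a $J$--torsor $X\to U'$, which is differentiably a principal torus bundle. The image contains the general fibres and meets all fibres. So its complement lies in an analytic set of codimension at least two.

Compact three--cycles in $X$ can therefore be moved into $Z'$. As $H_3(Z,\Q)=0$, the intersection form on $H^3_c(X,\mathbb R)$ vanishes.

On the other hand, $H^2_c(U',\mathbb R)$ contains a negative definite subspace $\mathcal H$ of dimension $t-1$. Indeed, a smoothing of $U$ has a root lattice of type $A$, and we take the orthogonal complement of the vanishing cycles of the singular points. Let $\theta_1,\theta_2$ be connection forms on $X$, with curvatures $c_1,c_2$. Let $a,b\in\mathcal H$ satisfy $\int(ac_1+bc_2)=0$. Then $a\theta_1+b\theta_2$ becomes closed after adding a compactly supported three--form from $U'$. Two such classes have intersection number $\pm\int(ab'-a'b)$. So a symplectic form on $\mathcal H\oplus\mathcal H$ vanishes on a subspace of codimension at most one. This forces $t\le2$.
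\end{proof}

\begin{prop}\label{effbound}
We have $n\le23$.
\end{prop}

\begin{proof}
We use \eqref{count} and $r\le10$. Every prime other than $w$ has weight at least $\min(e,N)\ge e/2$. By Lemma \ref{split}, $k\le12$, and $k\le6$ if $N\ge e$.

{\em Case }(II). The surface $\{y=1\}\subset\operatorname{Spec}R$ is a finite cover of an open subset of $Y$, with ramification indices $\nu_\Xi$. It is therefore klt and Gorenstein. So $x^2+G+P=0$ has at worst a rational double point at the origin. If $G=0$, then $\Cl R$ is finite and $\rho=1$.

If $G\ne0$, then $R[G^{-1}]$ is factorial, and each irreducible factor of $G$ has at most two components in $\operatorname{Spec}R$. So $\rho-1$ is at most the number of distinct factors of $G$. Four factors would imply $N\ge2\max(2,e)$. Then both $G$ and $P$ would have order at least four at the origin, which is impossible for a rational double point. Hence $\rho-1\le3$. If $N<e$, then $G$ is a multiple of a power of $w$, and $\rho-1\le1$. So $n\le10+6+3$ if $N\ge e$, and $n\le10+12+1$ if $N<e$.

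{\em Case }(I). Let $P$ have $s$ distinct irreducible factors, with multiplicities $l_i$. Then $\Cl R=\Z^s/(l_1,\dots,l_s)$, generated by the components of $\{x=0\}$. So $\rho=s$. All factors other than $w$ have weight at least $e$, which gives $s-1<2N/e$. If $N<e$, we get $n\le10+12+1$. If $e\le N\le4e$, we get $n\le10+6+7$.

Now let $N>4e$. Then $g_2\in\C[z,w]$ and $g_3=b+cx+c'y$ with $b,c,c'\in\C[z,w]$.

Assume $(c,c')\ne(0,0)$, so that $N\le6e$. Put $w=1$, $y=P/x$, and regard $J$ as an elliptic curve over $\overline{\C(z)}(x)$. Its discriminant has between one and four zeros with $x\ne0,\infty$, counted with multiplicity. Each of $x=0,\infty$ contributes at most two to the conductor. So $r\le4$ and $n\le4+6+11$.

Finally assume $c=c'=0$. We may suppose $s\ge2$. The pencil $Y\dashrightarrow\Proj\C[z,w]$ has $g=\chi=0$, so $r\le8$ by Lemma \ref{pencil}. The components of $\{P=0\}$ are not torsion in $\Cl R$, so they are not real and not split. Every factor of $\Delta$ in $\C[z,w]$ which does not divide $P$ defines an irreducible curve. By Lemma \ref{split}, $k+s$ is therefore at most the number of distinct factors of $P\Delta$. Apart from $z$ and $w$, at most twelve of them divide $\Delta$, and at most two do not, by Lemma \ref{topo}. Hence $n\le8+16-1$.
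\end{proof}

\section{The non--effective case}\label{noneff}

In this section $h(2)=0$, and so $h(1)=0$. By \eqref{series} this forces $e=2$, and $h(j)$ is odd exactly if $4\mid j$. We fix a non--zero real $w\in R_4$, which is a prime. We have $m\ge3$, and every element of weight less than $m$ is a multiple of a power of $w$. So all primes other than $w$ have weight at least $m$.

\begin{prop}\label{nonbound}
We have $n\le24$.
\end{prop}

\begin{proof}
The number $h(m)-h(m-4)$ is even and positive. So there are real $u_1,u_2\in R_m$ which are independent modulo $w$. Let $\lambda=u_1/u_2:\tilde Y\to\PL$, with general fibre $\Gamma$ of genus $g$. By Proposition \ref{minimal}, $g\le h(m-4)\le1$.

{\em Let $g=1$.} Then $4\mid m$, all primes have weight at least four, and $k\le3$. The relatively minimal model of $\lambda$ has Picard number ten, since $p_g=q=0$. All curves contracted to this model lie in the unique member of $|K_{\tilde Y}+\Gamma|$. That member corresponds to $w^{m/4-1}$, so the contracted curves are hidden or lie in $\{w=0\}$. Hence $\rho\le11$ and $n\le10+3+10$.

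{\em Let $g=0$.} Put $\Gamma^*=mA$ on $\tilde Y$ and $a=\Gamma^*\cdot\Gamma=m^2A^2>0$. Define the {\em mass} of a vertical divisor $D$ as $\Gamma^*\cdot D/a$. Masses of curves are non--negative, and a fibre has mass one.

Call a curve {\em large} if it is vertical, not real, not hidden, and not contained in $\{w=0\}$. For such a curve, $\Xi+\bar\Xi\sim\nu_\Xi jA$ on $Y$ with $j\ge m$. So its mass is at least $1/2$. Hence a fibre contains at most two large curves. If it contains two, they have multiplicity one and mass $1/2$, and all other components are hidden. Let $l$ be the number of $\sigma$--orbits of fibres with two large curves.

The space $\Cl Y\otimes\Q$ is spanned by $A$ and the vertical curves. By Lemma \ref{base}(iii), it is then spanned by $A$, the components of $\{w=0\}$, and one large curve from each of the $l$ orbits. The prime $w$ contributes at most one to $k+\rho$, since a split curve is real. With Lemma \ref{split} and \eqref{count} we obtain
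\begin{equation}\label{last}
n\le r+1+\frac{12}{m}+l.
\end{equation}

Contract $\tilde Y$ to a ruled surface over $\PL$. In each fibre with two large curves we keep one of them. Let $\mu_i\in[0,1]$ be the masses of the total transforms of the exceptional curves. On the ruled surface, every $\Q$--class $S$ of degree one on the fibres satisfies $S^2+K\cdot S=-2$. Apply this to the image of $\Gamma^*/a$. Since $K_Y\cdot\Gamma^*\le-4a/m$ by \eqref{can}, we get
\begin{equation}\label{energy}
\sum_i\mu_i(1-\mu_i)=2+\frac{1+K_Y\cdot\Gamma^*}{a}\le2+\frac1a-\frac4m.
\end{equation}
In a fibre with two large curves, the second one arises from a chain of $d\ge1$ blow--ups at smooth points of the fibre. Each of them has $\mu_i=1/2$. So this fibre contributes at least $d/4$ to the sum.

Next we bound $a$ from below. Put $\delta=\gcd(m,4)$ and consider the real function $\psi=w^{m/\delta}/u_1^{4/\delta}$. Its degree on $\Gamma$ is at most $4a/\delta$. Suppose that $\psi$ is constant on $\Gamma$. Then some member of the pencil is supported on $\dv w$. This member is not divisible by $w$, so $\dv w=D+\bar D$ and the member is a multiple of $D$. But then $D\in|F^2|$, contradicting $h(2)=0$. Hence $a\ge\delta/4$.

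If no real fibre has $d=1$, each of the $l$ orbits contributes at least $1/2$. Then \eqref{energy} gives $l\le4+8/\delta-8/m$.

Suppose that some real fibre has $d=1$. Contracting its hidden components gives a smooth real surface on which it consists of two conjugate curves. So every real divisor has even degree on $\Gamma$. In particular $\psi$ has degree at least two, and $a\ge\delta/2$. Each orbit contributes at least $1/4$, so
\[l\le8+\frac8\delta-\frac{16}m.\]
As $m\ge3$, this inequality holds in both cases. Now \eqref{last} gives $n<r+9+8/\delta$.

If $m$ is even, then $r\le9$ and $\delta\ge2$, so $n<22$. If $m$ is odd, then $h(m-2)=0$. So $\chi\le1$ by Proposition \ref{minimal}, and $r\le8$ by Lemma \ref{pencil}. Hence $n<25$.
\end{proof}

\section{Conclusions}\label{concl}

We now drop the standing assumptions of Sections \ref{structure} to \ref{noneff}. So $Z$ is any compact simply connected twistor space of positive type over $n\PP$.

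\begin{thm}\label{bound}
If $Z$ has no real base curve and $a(Z)=2$, then $n\le24$.
\end{thm}

\begin{proof}
We may assume $n\ge5$. Apply Proposition \ref{effbound} if $h(2)>0$, and Proposition \ref{nonbound} otherwise.
\end{proof}

\begin{thm}\label{crit}
Let $n\ge25$ and let $Z$ have no real base curve. Then $Z$ is Moishezon if and only if some system $|F^j|$ has an image of dimension at least two.
\end{thm}

\begin{proof}
By \cite{Po} the second condition means $a(Z)\ge2$. Theorem \ref{bound} excludes $a(Z)=2$.
\end{proof}

\begin{thm}\label{ring}
Let $n\ge5$, $a(Z)=2$, and let $Z$ have no real base curve. Then $R$ is Gorenstein and $|-2K_Z|\ne\emptyset$. If $|-K_Z|\ne\emptyset$, then $R$ is one of the hypersurface rings of Proposition \ref{hyp}, and
\[\sum_{j\ge0}h^0(F^j)\,t^j=\frac{1+t^N}{(1-t^2)(1-t^e)(1-t^N)}.\]
\end{thm}

\begin{proof}
This follows from Propositions \ref{gor} and \ref{hyp}. If $h(2)=0$, then $h(4)$ is odd by \eqref{series}.
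\end{proof}

The last result needs no assumption on base curves.

\begin{thm}\label{uncond}
If $a(Z)=2$, then $R$ is finitely generated, and the classes of divisors span a subgroup of rank at least $n-9$ in $\Pic Z$.
\end{thm}

\begin{proof}
Use Lemma \ref{base}, Theorem \ref{Wat} and Proposition \ref{minimal}.
\end{proof}

\begin{rem}
The absence of real base curves enters only through Lemma \ref{even}. A real rational curve has odd Euler characteristic, so the proof of that lemma breaks down in the presence of such a base curve. This paper does not decide the Problem for those spaces, nor for $5\le n\le24$.
\end{rem}

\end{document}
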